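\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[The log-log law in several dimensions]{Blow-up for a degenerate heat equation: the log-log law in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the blow-up rate for the Friedman--McLeod equation
$$
u_t=u^2(\Delta u+u)
$$
with zero boundary values in a bounded domain of $\R^N$. For radially nonincreasing data, and for a class of data and domains with no symmetry, we prove that $u$ behaves like $\sqrt{\log|\log(T-t)|/(T-t)}$ times a first eigenfunction of the blow-up set. The constant is explicit in the radial case. For arbitrary data and domains we show that no solution has a slower rate, in $L^1$, than the radially nonincreasing ones.
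\end{abstract}

\maketitle

\section{Introduction}

Our subject is the blow-up of the positive solutions to
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
u_t=u^2(\Delta u+u),\qquad & x\in\Omega,\ t>0,\\
u=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x), & x\in\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain whose first Dirichlet eigenvalue satisfies $\lambda_1(\Omega)<1$. The datum is smooth in $\overline\Omega$, positive in $\Omega$, and vanishes on $\partial\Omega$ with nonzero gradient. There is a unique solution, and it blows up at a finite time $T$, see the Appendix. We extend all functions by zero outside their domain.

The equation comes from a model for the resistive diffusion of magnetic fields \cite{Low}. Friedman and McLeod \cite{FM} studied problem \eqref{problem} in any dimension, and found that blow-up occurs when $\lambda_1(\Omega)<1$ and takes place on a set of positive measure. Scaling suggests the rate $(T-t)^{-1/2}$, but the blow-up is faster, that is, of type II. For these results and their extensions see \cite{FM,Gage,Wiegner,Winkler1,Winkler2}.

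When $N=1$ the same equation governs the curvature of a convex curve under the curve shortening flow \cite{Angenent}. For a class of symmetric curves, Angenent and Vel\'azquez \cite{AV} showed that the maximum of the curvature is asymptotic to
$$
\Theta(t)=\sqrt{\frac{\log|\log(T-t)|}{T-t}}.
$$
Anada and Ishiwata \cite{AI} obtained this rate for a class of solutions to the Dirichlet problem in an interval. See also \cite{LPT} for other powers of the curvature. All of this is one-dimensional, and we know of no determination of the rate for $N\ge2$, even for radial solutions. The new difficulty is that the shape of the blow-up set becomes one of the unknowns.

Let $B_*$ be the ball centred at the origin with $\lambda_1(B_*)=1$, let $R_*$ be its radius, and let $\varphi_*$ be its first eigenfunction, with $\varphi_*(0)=1$. We begin with a bound that holds for every solution. In it, $|\partial B_*|=2$ if $N=1$.

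\begin{teo}\label{teo-lower}
For every $\Omega$ and $u_0$,
$$
\limsup_{t\to T}\frac{\|u(\cdot,t)\|_1}{\Theta(t)}\ge|\partial B_*|.
$$
\end{teo}

To obtain the exact behaviour we assume that
\begin{equation}\label{R}
u_0(x)\le u_0(y)\quad\text{whenever}\quad |x|^2-|y|^2\ge2\rho\,|x-y|,\qquad \rho=\frac{R_*}{10}.
\end{equation}
This is a reflection condition of the type used in \cite{FK}. It holds for radially nonincreasing data. More generally, it holds if $u_0(x)=g(|x|^2+p(x))$, where $g$ is nonincreasing and $p$ is any function with Lipschitz constant at most $R_*/5$. Thus neither $u_0$ nor $\Omega$ needs to have any symmetry.

\begin{teo}\label{teo-rate}
Assume \eqref{R}. The blow-up set is the closure of a star-shaped Lipschitz domain $D$ with $\lambda_1(D)=1$. Let $\varphi$ be the first eigenfunction of $D$, with $\max\varphi=1$. There is a constant $0<K<\infty$ such that, as $t\to T$,
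$$
\frac{\|u(\cdot,t)\|_\infty}{\Theta(t)}\to K,\qquad
\frac{u(\cdot,t)}{\Theta(t)}\to K\varphi\quad\text{in }L^p(\Omega),\ 1\le p<\infty.
$$
\end{teo}

The singularity of the final profile $u_T=\lim_{t\to T}u(\cdot,t)$ obeys a law that involves only the volume of $D$.

\begin{teo}\label{teo-final}
Assume \eqref{R}. Then
$$
\lim_{z\to\infty}\big|\{z<u_T<\infty\}\big|\,\log\log z=\frac{|D|}2.
$$
\end{teo}

In the radial case we compute the constant. It shows that Theorem~\ref{teo-lower} is sharp in every dimension.

\begin{teo}\label{teo-radial}
If $\Omega$ is a ball and $u_0$ is radially nonincreasing, then $D=B_*$ and $K=1/|\varphi_*'(R_*)|$. In particular $\|u(\cdot,t)\|_1/\Theta(t)\to|\partial B_*|$.
\end{teo}

For instance, $K=1$ if $N=1$ and $K=\pi$ if $N=3$. For $N\ge2$ the set $D$ is not always a ball, and when it is not, the $L^1$ constant is strictly larger, see the end of Section~\ref{sect-rate}. We do not prove an upper bound without \eqref{R}, and we do not know whether faster rates can occur, for example in dumbbell-shaped domains.

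The mechanism behind these results resembles the one that Ferreira and de Pablo \cite{FdP} used to find the grow-up rates for a quasilinear heat equation with a localized reaction. In their problem the rescaled reaction concentrates into a Dirac mass, and the rate is obtained by matching the fluxes of a quasi-stationary piece and a self-similar piece. To see the connection, put
$$
v(x,\tau)=\sqrt{T-t}\;u(x,t),\qquad \tau=-\log(T-t).
$$
This is a global solution to
\begin{equation}\label{rescaled}
\frac{v_\tau}{v^2}=\Delta v+v-\frac1{2v},
\end{equation}
and type II blow-up of $u$ means grow-up of $v$. Heuristically, when $A=\max v$ is large the last term concentrates on $\partial D$, and inside $D$ we have $v\approx A\varphi$. Across $\partial D$ the solution follows the one-dimensional self-similar profile $(v')^2=\log(v/\delta)$ down to some level $\delta$, and this layer recedes with a speed of order $\delta$. Since it can only cover a finite distance, $\delta\approx1/\tau$. Matching the slopes gives $A^2|\nabla\varphi|^2\approx\log\tau$ where the layer moves.

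In \cite{FdP} the matched function is a sub- or supersolution. Here $D$ is unknown and may be irregular, so we use a truncation of $v$ as a competitor for an energy. This bounds the volume that the layer has yet to sweep, with the exact constant, and a Lyapunov functional converts that bound into the rate. We borrow the level set argument of Talenti \cite{Talenti}, the principle that monotone solutions are minimizers \cite{AAC}, and the idea of nondegeneracy from Alt and Caffarelli \cite{AC}.

Section~\ref{sect-gup} introduces the Lyapunov functional and proves Theorem~\ref{teo-lower}. The other three theorems are proved in Section~\ref{sect-rate}. The Appendix collects the standard facts on existence and comparison.

\section{Grow-up of the rescaled solution}\label{sect-gup}

From now on $t$ is close to $T$, and $c,C$ denote positive constants that do not depend on time. We write
$$
\ell=\log\tau,\qquad A(\tau)=\max v(\cdot,\tau),\qquad q=v(\Delta v+v)=(T-t)\frac{u_t}u,
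$$
so that $v_\tau=(q-\frac12)v$. We also put
$$
\langle f,g\rangle=\int(\nabla f\cdot\nabla g-fg),\qquad E(f)=\langle f,f\rangle.
$$
Integrals with no domain indicated are taken over $\Omega$. Let $\varphi_\Omega>0$ be the first eigenfunction of $\Omega$. By the Appendix,
\begin{equation}\label{basic}
u\ge c\varphi_\Omega,\qquad (\sqrt t\,u)_t\ge0,\qquad A^2\ge\tfrac12,
\end{equation}
and
\begin{equation}\label{weak}
\langle v,\psi\rangle=-\int\frac{q\psi}v\qquad\text{for every }\psi\in H^1_0(\Omega).
\end{equation}

We next use the classical concavity argument. The function $I(t)=-E(u)=\int u_t/u$ satisfies $I'=2\int(u_t/u)^2\ge2I^2/|\Omega|$. As it is finite for $t<T$, we must have $(T-t)I\le|\Omega|/2$. Together with \eqref{basic} this gives
\begin{equation}\label{qbounds}
q\ge-Ce^{-\tau},\qquad -\frac{|\Omega|}2\le E(v)=-\int q\le Ce^{-\tau},\qquad \|q\|_1\le C.
\end{equation}
The flux through the level $s>0$ is
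\begin{equation}\label{flux}
J(s)=\int_{\{v>s\}}\Big(v-\frac qv\Big),\qquad 0\le J(s)\le\int v+\frac{Ce^{-\tau}}s.
\end{equation}
For almost every $s$ it equals $\int_{\{v=s\}}|\nabla v|$. Finally, we recall the local estimate for subsolutions: if $\psi\ge0$ and $\Delta\psi+\psi\ge-b$ in $B_{2r}$, with $b\ge0$, then
\begin{equation}\label{mean}
\sup_{B_r}\psi\le C_r\big(\|\psi\|_{L^1(B_{2r})}+b\big).
\end{equation}

The natural energy of \eqref{rescaled} contains the term $\int\log v$, which is unbounded below. We truncate it at a moving level. Given a nondecreasing, locally Lipschitz function $L(\tau)$, set $\delta=e^{-L}$, $w=v/(v+\delta)$, and
$$
\cF=E(v)+\int\log\Big(1+\frac v\delta\Big),\qquad
\cD=\int\Big(w\big(q-\tfrac12\big)^2+(1-w)q^2\Big).
$$
Observe that
\begin{equation}\label{Dcontrols}
\int\Big(q-\frac w2\Big)^2\le\cD,\qquad \int_{\{v\ge\delta\}}\Big(q-\frac12\Big)^2\le2\cD.
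\end{equation}

\begin{lema}\label{lema-lyap}
We have $\cF\ge-|\Omega|/2$ and
$$
\cF'\le-2\cD+\delta\int v+L'\int w.
$$
\end{lema}

\begin{proof}
The lower bound follows from \eqref{qbounds}. By \eqref{weak},
$$
\cF'=\int(w-2q)\big(q-\tfrac12\big)+L'\int w=-2\cD+\int(1-w)q+L'\int w.
$$
Since $1-w=\delta w/v$ and $w$ is an increasing function of $v$, we have $\int(1-w)q=-\delta\langle v,w\rangle\le\delta\int v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-lower}]
Suppose that $\int v\le b\sqrt\ell$ for all large $\tau$. We have to show that $b\ge|\partial B_*|$.

\textsc{Step $i)$} For $\tau_1$ large, take $\delta=1/\tau_1$ on $[\tau_1,2\tau_1]$. By Jensen's inequality $\cF(\tau_1)\le C\log\tau_1$. Lemma~\ref{lema-lyap} then provides a time $\tau\in[\tau_1,2\tau_1]$ with $\cD\le C\ell/\tau$. We work at this time, with the levels $s_0=\ell^3/\tau$ and $s_1=1/\ell$.

\textsc{Step $ii)$} Let $\psi=(v-s_1)_+$. Then $\Delta\psi+\psi\ge-o(1)$ in $\R^N$, so \eqref{basic} and \eqref{mean} give $\|\psi\|_2\ge c$. By \eqref{weak}, $E(\psi)\le s_1\int v+Ce^{-\tau}=o(1)$. Hence $\lambda_1(\{v>s_1\})\le1+o(1)$. By the Faber--Krahn and isoperimetric inequalities, for almost every $s\le s_1$ the set $\{v>s\}$ has perimeter at least $P$, where $P=|\partial B_*|-o(1)$.

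\textsc{Step $iii)$} Let $g(s)=\int_{\{s_0<v\le s\}}\frac1{2v}$. By \eqref{Dcontrols} and the Cauchy--Schwarz inequality, for $s_0\le s\le s_1$,
$$
|J(s)-J(s_0)-g(s)|\le Cs_1+C\Big(\frac{\cD\,g(s_1)}{s_0}\Big)^{1/2}\le\frac{C(1+g(s_1)^{1/2})}{\ell}=:\varepsilon.
$$
Taking $s=s_1$ and using \eqref{flux} we find $g(s_1)\le C\sqrt\ell$, so $\varepsilon=o(1)$. The nondecreasing function $\bar J=J(s_0)+g+\varepsilon$ satisfies $J\le\bar J\le J+2\varepsilon$. By the coarea formula, for almost every $s\in(s_0,s_1)$,
$$
(\bar J^2)'(s)\ge\frac1s\int_{\{v=s\}}|\nabla v|\int_{\{v=s\}}\frac1{|\nabla v|}\ge\frac{P^2}s.
$$
Therefore $(b\sqrt\ell+o(1))^2\ge\bar J(s_1)^2\ge P^2(\ell-4\log\ell)$. We conclude by letting $\tau_1\to\infty$.
\end{proof}

\section{Blow-up rate}\label{sect-rate}

Throughout this section we assume \eqref{R}. We first describe the blow-up set and get a rough bound for $A$. We then study the layer and match it with the interior profile.

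\subsection{The blow-up set}

By the Appendix, $u(\cdot,t)$ satisfies \eqref{R} for every $t$. We use three direct consequences.
\begin{itemize}
\item[(a)] $u(x)\le u(y)$ if $|x|\ge|y|+2\rho$.
\item[(b)] $u$ is nonincreasing along rays outside $B_\rho$. In particular its maximum is attained in $\overline B_\rho$.
\item[(c)] Let $|x|\ge2\rho$ and $y=\lambda x$ with $\lambda>1$. Let $B[x,y]$ be the ball with centre $(x+y)/2$ and radius $|x-y|/6$. Then $u(y)\le u\le u(x)$ in $B[x,y]$.
\end{itemize}
For (c), note that $z\in B[x,y]$ implies $|y|-|z|\ge|y-z|/2$ and $|z|-|x|\ge|z-x|/2$. These properties pass to time integrals and to limits of $u$, and in particular to $u_T$, which exists in $[0,\infty]$ by \eqref{basic}.

Let $D$ be the interior of $\{u_T=\infty\}$. We claim that $B_{8\rho}\subset D$. Otherwise (a) shows that $u$ is bounded outside some ball $B_R$ with $R<R_*$. Comparison with a multiple of the stationary solution $\varphi_*$ then shows that $u$ is bounded everywhere, a contradiction.

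By (c), $D$ is a star-shaped domain whose boundary is a Lipschitz radial graph, and $u$ is bounded near every point outside $\overline D$. Thus $\overline D$ is the blow-up set. We write $V=|D|$ and $d(x)=\operatorname{dist}(x,\partial D)$, and we define
$$
h(x,t)=\int_t^Tu(x,t')\,dt',\qquad H=e^{\tau/2}h,\qquad M(\tau)=\max H(\cdot,\tau).
$$
The function $h$ is bounded. Indeed, by \eqref{basic} we have $\Delta u+u\ge-C$ in $B_{2\rho}$, so (b) and \eqref{mean} give $\|u\|_\infty\le C\int u\varphi_\Omega+C$. This is integrable in time, because
\begin{equation}\label{kaplan}
\frac d{dt}\int\frac{\varphi_\Omega}u=-(1-\lambda_1(\Omega))\int u\varphi_\Omega.
\end{equation}

\begin{lema}\label{lema-harnack}
We have $cM\le A\le CM$ and $M\le Ce^{(1/2-c)\tau}$. Moreover, in $D$,
\begin{equation}\label{harnack}
v\ge c\,d^{N+1},\qquad 0\le\log\frac Av\le C(1+\log^2d).
\end{equation}
\end{lema}

\begin{proof}
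Integrating $(1/u)_t=-(\Delta u+u)$ in time, and using \eqref{basic}, we get
\begin{equation}\label{Heq}
\Delta H+H=\frac1v\quad\text{in }D,\qquad v\le CH\quad\text{in }\Omega.
\end{equation}
Fix $T_1<T$ and let $h_1=\int_t^{T_1}u$. Then $\Delta h_1+h_1=1/u-1/u(\cdot,T_1)$, and
$$
\frac d{dt}E(h_1)=-2\langle h_1,u\rangle=2\int\Big(1-\frac u{u(\cdot,T_1)}\Big)\le2|\Omega|.
$$
Hence
$$
\int h_1\Big(\frac1u-\frac1{u(\cdot,T_1)}\Big)=-E(h_1)\le2|\Omega|(T-t).
$$
By \eqref{basic} the integrand is at least $-C(T-t)^2$. Letting $T_1\to T$, Fatou's lemma gives
\begin{equation}\label{Hv}
\int_D\frac Hv\le C.
\end{equation}

By \eqref{Heq}, $\Delta H\ge c/H-H$ in $D$. Comparison with a paraboloid shows that $\sup_BH\ge cr$ for every ball $B\subset D$ of radius $r$. Given $x\in D$ with $|x|\ge2\rho$, let $y$ be the point on the same ray with $|y|=|x|+d(x)/2$. Applying (c) and \eqref{Hv} in $B[x,y]\subset D$, we obtain
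\begin{equation}\label{twolower}
H(x)\ge c\,d(x),\qquad v(x)\ge c\,d(x)^NH(y).
\end{equation}
By (a), the same holds for $|x|<2\rho$, with any $y$ such that $|y|=4\rho$. This proves $v\ge cd^{N+1}$.

It follows that $0\le\Delta H+H\le Cd^{-N-1}$ in $D$. Harnack's inequality in a ball $B$ with centre $x$ and radius $d=d(x)$ divided by $4$ yields
$$
\sup_BH\le C\big(\inf_BH+d^{1-N}\big)\le Cd^{-N}\inf_BH.
$$
The maximum of $H$ is attained in $\overline B_\rho$, which can be joined to $x$ by a chain of $C(1+|\log d(x)|)$ such balls, each of radius at least $cd(x)$. Thus $\log(M/H)\le C(1+\log^2d)$, and by \eqref{twolower} the same is true of $\log(M/v)$. With $v\le CH$, this proves $cM\le A\le CM$ and \eqref{harnack}.

Finally, in $\overline B_\rho$ we have $H_\tau=H/2-v\le(1/2-c)H$, which gives the bound on $M$.
\end{proof}

\begin{lema}\label{lema-profile}
We have $\lambda_1(D)=1$. Moreover, $v/A\to\varphi$ in $L^2(\Omega)$ along every sequence of times for which $A\to\infty$.
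\end{lema}

\begin{proof}
Such sequences exist by Theorem~\ref{teo-lower}. By \eqref{qbounds}, $v/A$ is bounded in $H_0^1(\Omega)$. Let $\psi$ be an $L^2$ limit along a subsequence. It vanishes outside $\overline D$, so $\psi\in H^1_0(D)$. By \eqref{harnack}, $\psi>0$ in $D$ and $q/(Av)\to0$ in $L^1_{\rm loc}(D)$. Therefore $\Delta\psi+\psi=0$ in $D$, so $\lambda_1(D)=1$ and $\psi$ is a multiple of $\varphi$. Clearly $\psi\le1$. Applying \eqref{mean} to $(v/A-\psi)_+$ in $B_{2\rho}$ we get $\max\psi=1$.
\end{proof}

In particular $\varphi$ satisfies (a), (b) and (c).

\subsection{A rough estimate}

Let $\bar M(\tau)$ be the running maximum of $\max\{1,M\}$, starting from some fixed large time. From now on we take
$$
\Lambda=\bar M\ell,\qquad L=\log(\bar M\tau\ell^2).
$$
Then $\delta\int v\le C/(\tau\ell^2)$, which is integrable at infinity. The volume that the layer has yet to sweep is measured by the nonincreasing function
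$$
W(\tau)=\big|\{e^{\tau/2}<u_T<\infty\}\big|.
$$

\begin{lema}\label{lema-rough}
We have $\log\Lambda=o(\ell)$, so that $L/\ell\to1$. There is $C_0$ such that, for $\tau_1$ large, $[\tau_1,2\tau_1]$ contains a time at which
\begin{equation}\label{good}
\cD\le C_0\,\ell/\tau.
\end{equation}
Moreover, for all large $\tau$ and all $0<s\le1$,
\begin{gather}
\int w\le V+W(\tau/2)+e^{-\tau/5},\label{W1}\\
W(2\tau)\le\big|\{v>s\}\setminus D\big|+C\sqrt{sM}.\label{W2}
\end{gather}
\end{lema}

\begin{proof}
Lemma~\ref{lema-harnack} implies $\delta e^{\tau/2}\to\infty$. Hence $w\to0$ outside $\overline D$, and $\int w\le V+o(1)$. Lemma~\ref{lema-lyap} gives $\cF\le(V+o(1))L$. On the other hand, by Lemma~\ref{lema-harnack},
\begin{equation}\label{Flower}
\cF\ge-C+\int_D\log\frac v\delta\ge V(L+\log M)-C.
\end{equation}
So $\log\bar M=o(L)$, that is, $\log\bar M=o(\ell)$. Using Lemma~\ref{lema-lyap} again we get $\int_{\tau_1}^{2\tau_1}\cD\le C\log\tau_1$, which gives \eqref{good}.

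Since $u\le Cu_T$, on the set $\{u_T\le e^{\tau/4}\}$ we have $v\le Ce^{-\tau/4}$. As $\delta\ge\tau^{-2}$, this proves \eqref{W1}.

To prove \eqref{W2}, integrate \eqref{kaplan} from $t$ to $T$:
$$
\int\varphi_\Omega\Big(\frac1u-\frac1{u_T}\Big)\le Ce^{-\tau/2}M.
$$
By \eqref{basic} the integrand is at least $-Ce^{-\tau}$. On $Z=\{v\le s,\ u_T>e^\tau\}$ we have $u\le u_T/2$, so there the integrand is at least $\varphi_\Omega e^{-\tau/2}/(2s)$. Thus $\int_Z\varphi_\Omega\le CsM$. Since $\varphi_\Omega$ is comparable to the distance to $\partial\Omega$, we obtain $|Z|\le C\sqrt{sM}$.
\end{proof}

We call \emph{good} the large times that satisfy \eqref{good}. We fix $k=6(N+1)$ and the levels
$$
s_0=\frac{\Lambda^{3k}}\tau,\qquad s_1=\Lambda^{-k}.
$$
For $\tau$ large, $\delta\le s_0<s_1$ and $\log(s_1/s_0)=\ell-4k\log\Lambda\ge\ell/2$. At good times we also have $\cD^{1/2}\le\Lambda^{-k}$ and $\|q\|_2\le C$.

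\subsection{The layer}

At a good time $v$ is almost a stationary solution of \eqref{rescaled} above the level $s_0$. We show that it almost minimizes the corresponding energy among smaller functions. The proof slides the dilations
$$
v_\mu(x)=\mu\,v(x/\mu),\qquad 0<\mu\le1,
$$
which by (b) are nondecreasing in $\mu$ for $|x|\ge\rho$.

\begin{lema}\label{lema-min}
Let $\tau$ be a good time. Let $\tilde v\in H^1_0(\Omega)$ satisfy $\min\{v,s_0\}\le\tilde v\le v$, and $\tilde v=v$ in $B_\rho$. Then
$$
\int\log\frac v{\tilde v}\le E(\tilde v)-E(v)+C\int_0^1\!\!\int_{|x|>\rho}(v_\mu^2-\tilde v^2)_+\,dx\,d\mu+C\Lambda^{-k}.
$$
\end{lema}

\begin{proof}
Let $z_\mu=\max\{v_\mu,\tilde v\}$ for $|x|\ge\rho$, and $z_\mu=v$ in $B_\rho$. Then $z_1=v$, and $z_{\mu_0}=\tilde v$ for $\mu_0=\rho/\operatorname{diam}\Omega$. If $\mu'<\mu$, the function $\psi=z_\mu-z_{\mu'}\ge0$ belongs to $H^1_0$. Wherever it is positive we have $z_\mu=v_\mu>\tilde v$, and hence $v_\mu>s_0$. By convexity,
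$$
\int\big(|\nabla z_\mu|^2-|\nabla z_{\mu'}|^2\big)\le2\int\nabla v_\mu\cdot\nabla\psi
=2\int\Big(\frac{v_\mu}{\mu^2}-\frac{q(x/\mu)}{v_\mu}\Big)\psi.
$$
The last factor in brackets is uniformly continuous in $(x,\mu)$ on the set $\{v_\mu\ge s_0\}$, and $z_\mu$ is Lipschitz in $\mu$. Summing over partitions of $[\mu_0,1]$ and passing to the limit,
$$
\int\big(|\nabla v|^2-|\nabla\tilde v|^2\big)\le
\int_{\mu_0}^1\!\int\Big(\frac{\partial_\mu z_\mu^2}{\mu^2}-\partial_\mu\log z_\mu+\big(1-2q(x/\mu)\big)\frac{\partial_\mu z_\mu}{z_\mu}\Big)dx\,d\mu.
$$
Integrating by parts in $\mu$, the first term contributes
$$
\int(v^2-\tilde v^2)+2\int_{\mu_0}^1\mu^{-3}\int(z_\mu^2-\tilde v^2)\,dx\,d\mu.
$$
The second contributes $-\int\log(v/\tilde v)$. By \eqref{Dcontrols}, the third is at most
$$
C\int_{\{v>s_0\}}\big|q-\tfrac12\big|\Big(1+\frac{|\nabla v|}v\Big)
\le C\cD^{1/2}\Big(1+\int_{s_0}^\infty\frac{J(s)}{s^2}\,ds\Big)^{1/2}.
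$$
By \eqref{flux} and \eqref{good}, this is bounded by $C(\cD A/s_0)^{1/2}\le C\Lambda^{-k}$.
\end{proof}

When we apply this lemma, we use that for $\psi=v-\tilde v$ the identity \eqref{weak} gives
\begin{equation}\label{Ediff}
E(\tilde v)-E(v)=E(\psi)+2\int\frac{q\psi}v.
\end{equation}
The first consequence is that the layer is steep.

\begin{lema}\label{lema-nondeg}
Let $\tau$ be a good time, $|x|\ge2\rho$ and $y=\lambda x$ with $\lambda>1$. If $|x-y|\ge\Lambda^{-6}$ and $v(y)\ge s_1$, then
$$
v(x)\ge c\sqrt\ell\,|x-y|.
$$
In particular, $A\ge c\sqrt\ell$, and $v\ge c\sqrt\ell\,d$ in $D_1=(1-\Lambda^{-5})D$.
\end{lema}

\begin{proof}
Put $r=|x-y|$, $m=v(x)$ and $B=B[x,y]$, so that $s_1\le v\le m$ in $B$. Let $0\le\chi\le1$ be a cut-off function supported in $B$, with $|\nabla\chi|\le C/r$, and equal to one in the concentric ball of half the radius. Take $\psi=\chi(v-s_0)$ and $\tilde v=v-\psi$. Then
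$$
\int|\nabla\psi|^2=\int(v-s_0)^2|\nabla\chi|^2-\int\chi^2(v-s_0)\Delta v\le Cm^2r^{N-2}+\int_B|q|.
$$
Also $\int_B|q|\le Cr^N+C\cD^{1/2}$, and the double integral in Lemma~\ref{lema-min} is at most $Cm^2r^N$. Since $\Lambda^{-k}\le r^N\le Cr^{N-2}$, that lemma and \eqref{Ediff} give
$$
c\,r^N\log(s_1/s_0)\le Cm^2r^{N-2}+Cr^N.
$$
Hence $m\ge c\sqrt\ell\,r$.

If $x\in D_1$ and $|x|\ge2\rho$, we take $|y|=|x|+d(x)/2$. As $d(x)\ge c\Lambda^{-5}$, \eqref{harnack} gives $v(y)\ge c\Lambda^{-5(N+1)}\ge s_1$, and the first part applies. For $|x|<2\rho$ we use (a).
\end{proof}

\subsection{Matching}

We now test Lemma~\ref{lema-min} with a function that is essentially a multiple of $\varphi$ inside $D$, and is cut at the level $s_0$ outside. The constant $V/2$ in the next estimate is what produces the exponent $1/2$ of the double logarithm.

\begin{lema}\label{lema-match}
Let $\gamma=1/(3N+8)$. For all large $\tau$,
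$$
W(\tau/2)\le\frac V{2L}\Big(1+C\ell^{-\gamma}+C\,\frac{\log\Lambda}\ell\Big).
$$
\end{lema}

\begin{proof}
We first work at a good time. Let $\varphi_1(x)=\varphi(x/(1-\Lambda^{-5}))$. This is the first eigenfunction of $D_1$, with eigenvalue $1+\eta$, where $0<\eta\le C\Lambda^{-5}$. Let $a$ be a median of $v/\varphi_1$ in $B_{3\rho}$, and put $\phi=a\varphi_1$. By \eqref{harnack}, $cA\le a\le CA$. We have
\begin{equation}\label{phieq}
\langle\phi,f\rangle=\eta\int\phi f\qquad\text{for }f\in H_0^1(D_1).
\end{equation}

\textsc{Step $i)$} We claim that
\begin{equation}\label{half}
\int\frac{q\phi}v\le\frac V2+\frac C\ell.
\end{equation}
The function $\psi=(\phi-v)_+\in H_0^1(D_1)$ vanishes in half of $B_{3\rho}$. The form $E$ is nonnegative on $H^1_0(D)$, and its kernel is spanned by the positive function $\varphi$. By compactness, $E(f)\ge c\|\nabla f\|_2^2$ for all $f\in H^1_0(D)$ that vanish in half of $B_{3\rho}$. By Lemma~\ref{lema-nondeg} and Hardy's inequality in $D$, $\|\psi/v\|_2\le C\ell^{-1/2}\|\nabla\psi\|_2$. Therefore
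$$
c\|\nabla\psi\|_2^2\le\langle\phi-v,\psi\rangle=\eta\int\phi\psi+\int\frac{q\psi}v\le C\ell^{-1/2}\|\nabla\psi\|_2.
$$
So $\|\psi/v\|_2\le C/\ell$. Since $\phi/v\le1+\psi/v$ and $\int_Dq_+\le V/2+C\cD^{1/2}$, the claim follows.

\textsc{Step $ii)$} For $1\le b\le2$ define
$$
\tilde v_b=\min\{v,\,b\phi+s_0\},\qquad \psi_b=v-\tilde v_b=(v-b\phi-s_0)_+.
$$
Since $v>s_0$ in $\overline D_1$, the restriction of $v-s_0-\psi_b$ to $D_1$ is $\min\{v-s_0,b\phi\}\in H^1_0(D_1)$. By \eqref{phieq},
$$
\langle\phi,\psi_b\rangle=\langle\phi,v\rangle+O(\eta A^2+s_0A)=-\int\frac{q\phi}v+O(\Lambda^{-3}).
$$
Now $E(\psi_b)=\langle v-b\phi-s_0,\psi_b\rangle$. Using \eqref{weak} and \eqref{Ediff} we obtain
\begin{align}
E(\psi_b)&=b\int\frac{q\phi}v-\int\frac{q\psi_b}v+O(\Lambda^{-3}),\label{Epsi}\\
E(\tilde v_b)-E(v)&=b\int\frac{q\phi}v+\int\frac{q\psi_b}v+O(\Lambda^{-3}).\label{Ecost}
\end{align}

\textsc{Step $iii)$} Let $\xi=\psi_1/v\in[0,1]$. By \eqref{weak}, \eqref{half} and \eqref{Epsi},
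$$
\int v^2|\nabla\xi|^2=E(\psi_1)+\int q\xi^2\le C.
$$
In $B_{3\rho}$ the function $v$ is comparable to $A$, and $\xi$ vanishes in half of this ball. Poincar\'e's inequality gives $\int_{B_{3\rho}}\psi_1^2\le C$. By (b), for every unit vector $e$ and $2\rho<r'<3\rho<r$,
$$
\psi_1(re)\le\psi_1(r'e)+\int_{r'}^r(v|\nabla\xi|)(r''e)\,dr''.
$$
Squaring and integrating in $r$, $r'$ and $e$, we find $\int\psi_1^2\le C$.

We now fix $\varepsilon=\ell^{-\gamma}$ and $b=1+\varepsilon$, and write $\tilde v=\tilde v_b$ and $S=\{\tilde v<v\}$. In $S$ we have $\psi_1\ge\varepsilon(v-s_0)/2$, so
\begin{equation}\label{S}
\int_Sv^2\le C\varepsilon^{-2}.
\end{equation}
Since $\Delta\psi_1+\psi_1\ge-1$ in $B_{3\rho}$, estimate \eqref{mean} gives $\psi_1\le C$ in $B_{2\rho}$. In that ball $\varepsilon\phi\ge c\varepsilon\sqrt\ell$, which is large. Hence $S$ does not meet $B_{2\rho}$, and $\tilde v$ is admissible in Lemma~\ref{lema-min}.

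\textsc{Step $iv)$} We estimate the double integral in Lemma~\ref{lema-min}. Let $\sigma=C_1(\varepsilon^2\ell)^{-1/(N+2)}$. We claim that, if $C_1$ is large,
$$
v_\mu\le\max\{\tilde v,s_1\}\qquad\text{for }|x|>\rho,\quad\mu<1-\sigma.
$$
Suppose that this fails at $x$. Then $x\in S$, so $|x|\ge2\rho$, and the point $y=x/\mu$ satisfies $v(y)>\max\{b\phi(x)+s_0,s_1\}$. Let $x'=(x+y)/2$. Lemma~\ref{lema-nondeg} gives $v(x')\ge c\sqrt\ell\,\sigma$. By (c), in $B[x,x']$ we have
$$
v\ge v(x')\ge v(y)>b\phi(x)+s_0\ge b\phi+s_0.
$$
So this ball lies in $S$, and $\int_Sv^2\ge c\ell\sigma^{N+2}=cC_1^{N+2}\varepsilon^{-2}$. For $C_1$ large this contradicts \eqref{S}.

For $\mu\ge1-\sigma$ the integrand vanishes outside $S$ and is at most $v^2$. The double integral is therefore bounded by $C\sigma\varepsilon^{-2}+Cs_1^2$. By the choice of $\gamma$, this is at most $C\ell^{-\gamma}$.

\textsc{Step $v)$} We have $\int q\psi_b/v\le\frac12\int(1-\tilde v/v)+C\cD^{1/2}$. Thus Lemma~\ref{lema-min}, \eqref{half} and \eqref{Ecost} give
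$$
\int\Big(\log\frac v{\tilde v}-\frac12\Big(1-\frac{\tilde v}v\Big)\Big)\le\frac V2+C\ell^{-\gamma}.
$$
The integrand is nonnegative. In $\{v>s_1\}\setminus D$ we have $\tilde v=s_0$, so there it is at least $\ell-4k\log\Lambda-1/2$. By \eqref{W2} with $s=s_1$, at every good time
$$
W(2\tau)\le\frac V{2\ell}\Big(1+C\ell^{-\gamma}+C\,\frac{\log\Lambda}\ell\Big).
$$
Given any large $\tau$, we apply this at a good time in $[\tau/8,\tau/4]$. The lemma follows, since $W$ and $\Lambda$ are monotone and $L=\ell+O(\log\Lambda)$.
\end{proof}

\subsection{The log-log law}

\begin{proof}[Proof of Theorems~\ref{teo-rate} and~\ref{teo-final}]
By Lemma~\ref{lema-lyap} and \eqref{W1},
\begin{equation}\label{Fprime}
\cF'\le-2\cD+L'\big(V+W(\tau/2)\big)+f,
\end{equation}
where $f\ge0$ denotes a function that is integrable at infinity.

\textsc{Step $i)$} Lemma~\ref{lema-match} gives $W(\tau/2)\le C/L$, and so $\cF\le VL+C\log L$. Comparing with \eqref{Flower} we get $\log\Lambda\le C\log\ell$. We insert this in Lemma~\ref{lema-match}, and find that
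$$
G(\tau):=\frac V{2L}+\frac{C_2}{L^{1+\gamma}}-W(\tau/2)\ge0
$$
for a suitable constant $C_2$. By \eqref{Fprime}, the function $\cG=\cF-VL-\frac V2\log L$ satisfies
$$
\cG'\le-2\cD-L'G+f,
$$
with a new integrable $f$. By \eqref{Flower}, $\cG\ge V\log(A/\sqrt L)-C$. Thus $\cG$ is bounded below at good times, by Lemma~\ref{lema-nondeg}. It follows that
\begin{equation}\label{finite}
\cG\text{ has a finite limit},\qquad\int^\infty\cD\,d\tau<\infty,\qquad\int^\infty G\,dL<\infty.
\end{equation}

\textsc{Step $ii)$} Let $0<\varepsilon<1$, and suppose that $W(\tau/2)\le(1-\varepsilon)V/(2L)$ at a time when $L=L_1$. As $W$ is nonincreasing, $G\ge\varepsilon V/(4L_1)$ while $L_1\le L\le(1+\varepsilon/2)L_1$. This contributes at least $\varepsilon^2V/8$ to the last integral in \eqref{finite}, which is impossible for $L_1$ large. Since $G\ge0$ and $L/\ell\to1$, we conclude that
\begin{equation}\label{Wlimit}
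\ell\,W(\tau)\to V/2.
\end{equation}
This is Theorem~\ref{teo-final}.

\textsc{Step $iii)$} Arguing as for \eqref{W1}, and using \eqref{W2} with $s=s_1$, we have
\begin{multline*}
(L-C\log\ell)\big(W(2\tau)-C\ell^{-2}\big)\le\int_{\Omega\setminus D}\log\Big(1+\frac v\delta\Big)\\
\le(L+C\log\ell)\,W(\tau/2)+o(1).
\end{multline*}
By \eqref{Wlimit} the integral in the middle tends to $V/2$. Also, $\int_D\log(1+\delta/v)\to0$ by \eqref{harnack}. Hence \eqref{finite} shows that
\begin{equation}\label{threeterms}
E(v)+V\log\frac A{\sqrt L}+\int_D\log\frac vA\qquad\text{has a finite limit.}
\end{equation}
The first and third terms are bounded, by \eqref{qbounds} and \eqref{harnack}. In particular $A\to\infty$, and Lemma~\ref{lema-profile} gives $v/A\to\varphi$. By \eqref{harnack} and dominated convergence, the third term tends to $\int_D\log\varphi$.

\textsc{Step $iv)$} By \eqref{finite} there is an unbounded set of times, whose gaps tend to zero, along which $\cD\to0$. Along this set,
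$$
E(v)=-\int q=-\frac12\int w+O(\cD^{1/2})\to-\frac V2.
$$
So \eqref{threeterms} shows that $A/\sqrt\ell$ tends along it to some $K\in(0,\infty)$. By \eqref{basic}, $\sqrt t\,e^{\tau/2}A$ is nondecreasing, and therefore the convergence holds for all $\tau\to\infty$. As $0\le v/A\le1$, the convergence $v/A\to\varphi$ holds in every $L^p$ with $p<\infty$. This proves Theorem~\ref{teo-rate}.
\end{proof}

\subsection{The radial case}

\begin{proof}[Proof of Theorem~\ref{teo-radial}]
The solution is radially nonincreasing. Thus $D$ is a ball with $\lambda_1(D)=1$, that is, $D=B_*$. Let $\kappa=|\varphi_*'(R_*)|$ and $P=|\partial B_*|$, so that $\int_{B_*}\varphi_*=\kappa P$. Theorems~\ref{teo-lower} and~\ref{teo-rate} give $K\kappa\ge1$.

For the opposite inequality we let $\tau\to\infty$ through good times. In the proof of Lemma~\ref{lema-match} we now have $a/A\to1$. Green's formula in $D_1$ and \eqref{half} give
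\begin{equation}\label{radial1}
(1-o(1))\,A\kappa P\,v(R_*)\le-\langle\phi,v\rangle+o(1)\le\frac V2+o(1).
\end{equation}
Let $r_1$ be the radius of the ball $\{v>s_1\}$. Then $r_1\to R_*$, and by \eqref{W2} and \eqref{Wlimit},
$$
P(r_1-R_*)\ge(1-o(1))\frac V{2\ell}.
$$
Take $R_*\le r\le r_1-\ell^{-2}$. Lemma~\ref{lema-nondeg} gives $v(x)\ge c\sqrt\ell\,(r_1-|x|)$ in $B_r$. Hence
$$
\int_{B_r}\frac{|q|}v\le C\frac{\log\ell}{\sqrt\ell}+C\ell^2\cD^{1/2}=o(1).
$$
It follows that, uniformly in $r$,
$$
|\partial B_r|\,|v_r(r)|=\int_{B_r}\Big(v-\frac qv\Big)\ge(1-o(1))A\kappa P.
$$
Integrating in $r$ we obtain $P\,v(R_*)\ge(1-o(1))A\kappa V/(2\ell)$. With \eqref{radial1} this yields $A^2\kappa^2\le(1+o(1))\ell$, that is, $K\kappa\le1$.
\end{proof}

We end by showing that the constant is not universal when $N\ge2$. Under \eqref{R} we have $|\{v>s_1\}|\ge|D|-o(1)$ in the proof of Theorem~\ref{teo-lower}. That proof then shows that $K\int_D\varphi$ is at least the perimeter of a ball of volume $|D|$. By the equality case of the Faber--Krahn inequality, this exceeds $|\partial B_*|$ unless $D$ is a ball. And $D$ cannot be a ball if $\Omega$ contains no ball of radius $R_*$. An example is $u_0=(R_*^2-|x|^2-\varepsilon(x_1^2-2x_2^2))_+$, with $\varepsilon>0$ small, in the ellipsoid where it is positive.

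\section*{Appendix: existence and comparison}

A positive classical solution to \eqref{problem}, continuous up to the boundary, is obtained as the decreasing limit of the solutions with initial datum $u_0+\varepsilon$ and boundary value $\varepsilon$. It can be continued as long as it stays bounded, see \cite{FM,Wiegner}.

Fix $t_1<T$. The approximations lie above the subsolution $c\varphi_\Omega$. For $t\le t_1$ they lie below $\varepsilon+C\zeta$, where $-\Delta\zeta=1$ in $\Omega$ and $\zeta=0$ on $\partial\Omega$. So $u$ is comparable to the distance to $\partial\Omega$ for $t\le t_1$. If $x_0$ is at distance $r$ from $\partial\Omega$, the function $U(y,t)=u(x_0+ry,t)/r$ solves the uniformly parabolic equation $U_t=U^2(\Delta U+r^2U)$ for $|y|<1/2$. Interior estimates then show that $\nabla u$, $\nabla u_t$ and $u_t/u$ are bounded in $\Omega\times[0,t_1]$. Together with Hardy's inequality, this justifies \eqref{weak}, \eqref{kaplan} and the differentiation of the energies. It also follows from \eqref{kaplan} and $u\ge c\varphi_\Omega$ that $T<\infty$.

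Let $\bar u$ be a positive supersolution in a subdomain. At the points where $z=u-\bar u>0$ we have
$$
z_t\le\bar u^2\Delta z+\big(\bar u^2+2|u_t/u|\big)z.
$$
The coefficient of $z$ is bounded there for $t\le t_1$, so the comparison principle holds. In particular the solution is unique. Comparison with $\lambda u(x,\lambda^2t)$, $\lambda>1$, gives $(\sqrt t\,u)_t\ge0$, as in \cite{BC}. Comparison with the solutions of $U'=U^3$ gives $A^2\ge1/2$.

Finally, the inequality $|x|^2-|y|^2\ge2\rho|x-y|$, with $x\ne y$, says that $y$ is the reflection of $x$ in a hyperplane $\{z\cdot e=\lambda\}$, where $|e|=1$, $\lambda\ge\rho$ and $x\cdot e>\lambda$. Comparing $u$ with its reflection in $\Omega\cap\{z\cdot e>\lambda\}$, we see that \eqref{R} is preserved in time. For radially nonincreasing data the same argument works for all $\lambda\ge0$.

\end{document}
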